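\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Star}{\mathcal{S}}
\newcommand{\QQ}{\mathcal{Q}}

\title[The sharp uniqueness threshold for least energy normalized solutions]{Least energy normalized solutions of nonlinear Schr\"odinger equations: the sharp uniqueness threshold on the interval and non-uniqueness on compact graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the least energy normalized solutions of the focusing nonlinear Schr\"odinger equation on an interval with Neumann conditions, for every power $p>2$ and every mass. Up to symmetries, they are unique for all masses if and only if $p\le(13+\sqrt{57})/4$ or $p\ge6$. For each remaining power uniqueness fails at exactly one mass, where there are exactly two solutions. Uniqueness was recently proved by Dovetta and Guo for $p$ close to $2$. Our proof is based on a Volterra equation for the period function. We also show that other compact graphs have no such range of uniqueness: on a star with four edges, both ground states and least energy nodal normalized solutions are non-unique at some mass for every $p\in(2,6)$.
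\end{abstract}

\section{Introduction}

We ask when the nonlinear Schr\"odinger (NLS) equation on a compact metric graph has a unique solution of least energy among those with a given mass. Given a connected compact graph $\G$, a power $p>2$ and a mass $\mu>0$, we look for a real function $u\in H^1(\G)$ and a number $\lambda\in\R$ such that
\begin{equation}\label{nls}
\begin{cases}
u''+|u|^{p-2}u=\lambda u&\text{on every edge},\\
\sum_{e\succ \mathrm v}u_e'(\mathrm v)=0&\text{at every vertex }\mathrm v,\\
\|u\|_2^2=\mu.
\end{cases}
\end{equation}
These are the critical points of the energy
\[
E_p(u)=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p
\]
under the mass constraint, and $\lambda$ is the Lagrange multiplier. A \emph{least energy normalized solution} minimizes $E_p$ among all solutions of mass $\mu$, whatever their multiplier. A \emph{least energy nodal normalized solution} changes sign and minimizes $E_p$ among the sign-changing solutions of mass $\mu$. If $p<6$, the energy has a global minimizer at every mass \cite{D18}. Such minimizers, the \emph{ground states}, never vanish, and they coincide with the least energy normalized solutions.

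Cacciapuoti, Dovetta and Serra \cite{CDS} proved that the constant is the ground state for small masses, and found the mass at which it stops being a local minimizer. Dovetta, Serra and Tilli \cite{DST} showed that ground states of equal mass share their multiplier, except for at most countably many masses, and built graphs on which an exception occurs. Dovetta \cite{D25} then proved that an exception occurs on every compact graph when $p$ is close enough to $6$; see also the related work \cite{ACT}.

The starting point of this paper is the recent work of Dovetta and Guo \cite{DG}. They prove that ground states on the interval are unique for all masses if $p\in(2,2+\varepsilon)$, for an unspecified $\varepsilon>0$ \cite[Theorem 1.5]{DG}. They also prove that least energy nodal normalized solutions are non-unique for $p$ close to $6$, provided the problem with $p=6$ has a nodal solution of negative energy at a certain threshold mass \cite[Theorem 1.2]{DG}. Both results are perturbative, and two questions remain.
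\begin{enumerate}
\item[1.] For exactly which powers does uniqueness hold on the interval, and how does it fail for the others?
\item[2.] Does uniqueness for $p$ close to $2$ extend to other graphs, and can nodal non-uniqueness occur for all subcritical powers?
\end{enumerate}

Our main result answers the first question completely. Set
\[
p_*:=\frac{13+\sqrt{57}}4=5.137\ldots,\qquad \mu_*:=\Big(\frac{\pi^2}{p-2}\Big)^{\frac2{p-2}}.
\]

\begin{theorem}\label{thm:main}
Let $\G=[0,1]$, and count solutions up to a change of sign and the reflection $x\mapsto1-x$.
\begin{itemize}
\item[(i)] If $2<p\le p_*$, the least energy normalized solution is unique for every $\mu>0$. It is constant if $\mu\le\mu_*$ and strictly monotone if $\mu>\mu_*$.
\item[(ii)] If $p_*<p<6$, there exists $\mu_p\in(0,\mu_*)$ such that the least energy normalized solution is unique and constant for $\mu<\mu_p$, and unique and strictly monotone for $\mu>\mu_p$. For $\mu=\mu_p$ there are exactly two, one constant and one strictly monotone, and their multipliers are different.
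\item[(iii)] If $p\ge6$, the constant is the unique least energy normalized solution for every $\mu>0$.
\end{itemize}
\end{theorem}

A real solution on a circle is even about each of its critical points. Hence the theorem also holds on the circle of length $2$, up to rotations and with all masses doubled.

For every $\lambda>\lambda_*:=\pi^2/(p-2)$ the Neumann problem on $[0,1]$ has exactly one positive, strictly increasing solution, and it has none for $\lambda\le\lambda_*$. This is a consequence of the monotonicity of the period function \cite{Y,BDL}, see \cite[Proposition 6.1]{DG}. We deduce Theorem \ref{thm:main} from a global description of the mass $M_p(\lambda)$ of this solution.

\begin{theorem}\label{thm:mass}
For every $p>2$ one has $M_p(\lambda)\to\mu_*$ as $\lambda\to\lambda_*^+$. Moreover, on $(\lambda_*,+\infty)$:
\begin{itemize}
\item[(i)] if $2<p\le p_*$, then $M_p'>0$ and $M_p(+\infty)=+\infty$;
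\item[(ii)] if $p_*<p<6$, then $M_p$ has exactly one critical point, which is a non-degenerate minimum, and $M_p(+\infty)=+\infty$;
\item[(iii)] if $p\ge6$, then $M_p'<0$, with $M_6(+\infty)=\sqrt3\pi/4$ and $M_p(+\infty)=0$ for $p>6$.
\end{itemize}
\end{theorem}

Part (i) was proved for $p$ close to $2$ in \cite[Proposition 6.2]{DG}. The number $p_*$ is the power at which the bifurcation from the constant changes direction with respect to the mass, and it can be computed from the expansions in \cite[Section 6.1]{DG}. Local thresholds of this kind are known for double-well potentials \cite{KKP}. The content of Theorem \ref{thm:mass} is that the local threshold governs the whole branch.

The proof starts from the observation that, in a logarithmic energy variable, the Laplace transform of the period is a quotient of Gamma functions. The period therefore solves a linear Volterra equation with an elementary kernel. The passage from such a transform to such an equation is classical for infinitely divisible laws \cite{SvH}, and was carried out for Gamma quotients by Karp and Prilepkina \cite{KP}. Here it gives two-sided bounds on the period and its derivatives along the entire branch.

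We turn to the second question. Let $\lambda_2(\G)$ be the first positive eigenvalue of the Kirchhoff Laplacian on $\G$.

\begin{theorem}\label{thm:cubic}
Assume that $\lambda_2(\G)$ has an eigenfunction $\varphi$ with $\int_\G\varphi^3\ne0$. Then for every $p\in(2,6)$ there is a mass carrying two ground states with different multipliers.
\end{theorem}

The mechanism is Landau's classical one: a cubic term forces a discontinuous transition. Transcritical bifurcations of the NLS equation on graphs were studied by Goodman \cite{G}. The same mechanism can be made to work for nodal solutions. For $\ell>1$, let $\Star_\ell$ be the star with three edges of length $1$ and one edge of length $\ell$. We call a function on $\Star_\ell$ \emph{symmetric} if its restrictions to the three short edges coincide.

\begin{theorem}\label{thm:star}
Let $\ell>1$. Then Theorem \ref{thm:cubic} applies to $\Star_\ell$. Moreover, for every $p\in(2,6)$ there is a mass carrying both a symmetric and a non-symmetric least energy nodal normalized solution on $\Star_\ell$. In particular, these two solutions are not related by changes of sign and isometries of the graph.
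\end{theorem}

Since $\Star_\ell$ has four pendants, it violates the hypothesis of \cite[Theorem 1.2]{DG}, by \cite[Proposition 4.2]{DG}. Thus nodal non-uniqueness needs neither that hypothesis nor a power close to $6$. In one respect our conclusion is weaker than the one in \cite{DG}: we do not prove that the two nodal solutions have different multipliers.

\smallskip
The paper is organized as follows. Section \ref{sec:prel} derives the Volterra equation and a formula for the derivative of the mass. Sections \ref{sec:mass} and \ref{sec:main} prove Theorems \ref{thm:mass} and \ref{thm:main}, respectively. Section \ref{sec:graphs} deals with Theorems \ref{thm:cubic}--\ref{thm:star}.

\medskip
\noindent{\bf Notation.} We write $(f*g)(t)=\int_0^tf(x)g(t-x)\,dx$, $u^+=\max(u,0)$, $u^-=\min(u,0)$, and
\[
q:=p-2,\qquad \beta:=\frac2q,\qquad a:=\frac qp=\frac1{1+\beta},\qquad b:=\frac2p=1-a.
\]
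The power $p_*$ corresponds to $\beta_*:=(\sqrt{57}-5)/4=0.6374\ldots$, the positive root of $2\beta^2+5\beta-4$. The three cases of Theorem \ref{thm:mass} are $\beta\ge\beta_*$, $\ 1/2<\beta<\beta_*$ and $\beta\le1/2$.

\section{Preliminaries}\label{sec:prel}

A positive solution $u$ on $[0,1]$ has $\lambda>0$, as one sees by integrating the equation. The function $w(y)=\lambda^{-1/q}u(y/\sqrt\lambda)$ then solves $w''=F'(w)$, where $F(w)=w^2/2-w^p/p$. The positive non-constant periodic orbits of this equation are the curves
\[
\tfrac12(w')^2=F(w)-h,\qquad 0<h<F(1)=a/2 .
\]
We label them by $t>0$, setting $h=\frac a2e^{-t/a}$. Let $w_t$ be the corresponding solution starting from its minimum, let $T(t)$ be its half period, and let $N(t):=\int_0^{T(t)}w_t^2$. As usual, $T$ and $N$ extend continuously to $t=0$ with $T(0)=N(0)=\pi/\sqrt q$, and $T(t)\to+\infty$ as $t\to+\infty$. The positive, strictly increasing Neumann solutions on $[0,1]$, their multipliers and their masses are
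\begin{equation}\label{branch}
u_t(x)=T(t)^\beta w_t(T(t)x),\qquad \lambda=T(t)^2,\qquad M(t)=T(t)^{2\beta-1}N(t).
\end{equation}
In particular $M(0)=\mu_*$. Define
\begin{equation}\label{kernel}
k(t):=\frac12\coth\frac t{2a}+\frac12\coth\frac t{2b}-\frac1{2\sinh(t/2)} .
\end{equation}
Since $a+b=1$, this is a smooth odd function on $\R$.

\begin{lemma}\label{lem:volterra}
We have $T\in C^\infty([0,+\infty))$, $k'>0$, $T'>0$, and
\begin{equation}\label{volt}
tT'(t)=(k'*T)(t).
\end{equation}
\end{lemma}

\begin{proof}
Recall that $T=\int_{\{F>h\}}(2(F(w)-h))^{-1/2}dw$, where $w$ ranges over $(0,+\infty)$. For $s>0$, Tonelli's theorem and the substitution $v=bw^q$ give
\begin{align}
\widehat T(s):=\int_0^\infty e^{-st}T(t)\,dt
&=a\Big(\frac a2\Big)^{-as}\,\frac{\sqrt\pi\,\Gamma(as)}{\sqrt2\,\Gamma(as+\frac12)}\int_{\{F>0\}}F(w)^{as-\frac12}\,dw\notag\\
&=\frac{\sqrt\pi}p\,a^{-as}b^{-bs}\,\frac{\Gamma(as)\Gamma(bs)}{\Gamma(s+\frac12)} .\label{laplace}
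\end{align}
By Gauss's formula for $\psi=\Gamma'/\Gamma$ and Frullani's integral, for all $c,s>0$,
\[
c\,\psi(cs)-c\log c=\int_0^\infty\Big(\frac{ce^{-x}}x-\frac{e^{-sx}}{1-e^{-x/c}}\Big)dx .
\]
We use this with $c=a$, with $c=b$, and with $c=1$ at the point $s+\frac12$. The terms $e^{-x}/x$ cancel, and we find
\[
-\frac{\widehat T'(s)}{\widehat T(s)}=\int_0^\infty e^{-sx}\Big(\frac1{1-e^{-x/a}}+\frac1{1-e^{-x/b}}-\frac{e^{-x/2}}{1-e^{-x}}\Big)dx=\int_0^\infty e^{-sx}(1+k(x))\,dx .
\]
The injectivity of the Laplace transform yields $tT=(1+k)*T$. Hence $T\in C^1(0,+\infty)$, and differentiation gives \eqref{volt}. Written as $T'(t)=\int_0^1k'(st)T((1-s)t)\,ds$, this shows by induction that $T$ is smooth up to $t=0$.

Finally, $c\sinh(t/2c)\ge\sinh(t/2)$ for $0<c<1$ and $t>0$, so
\[
k'(t)=\frac{\cosh(t/2)}{4\sinh^2(t/2)}-\sum_{c\in\{a,b\}}\frac1{4c\sinh^2(t/2c)}\ge\frac{\cosh(t/2)-1}{4\sinh^2(t/2)}=\frac1{8\cosh^2(t/4)}
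\]
(the sum has two terms also when $a=b$). Thus $k'>0$, and therefore $T'>0$.
\end{proof}

By \eqref{branch}, $t\mapsto\lambda$ is then an increasing diffeomorphism from $(0,+\infty)$ onto $(\lambda_*,+\infty)$, and it suffices to study $M(t)$. Set
\begin{equation}\label{H}
r:=\frac T{T'},\qquad R(t):=\int_0^te^{(1+\beta)x}\,\frac{T(t-x)}{T(t)}\,dx,\qquad H:=4\beta+(4\beta^2-1)R-r .
\end{equation}

\begin{lemma}\label{lem:H}
For $t>0$ we have $N<T$ and
\begin{equation}\label{Mprime}
M'=\tfrac12e^{-(1+\beta)t}\,T^{2\beta-1}T'\,H .
\end{equation}
At every zero of $H$,
\begin{equation}\label{Q}
H'=Q:=r-3+\beta\frac{(r-2)^2}r+\frac{TT''}{(T')^2}.
\end{equation}
Furthermore, $M(+\infty)$ equals $+\infty$ if $p<6$, $\sqrt3\pi/4$ if $p=6$, and $0$ if $p>6$.
\end{lemma}

\begin{proof}
Let $A=\int_0^T(w_t')^2$ and $P=\int_0^Tw_t^p$. Testing the equation with $w_t$ gives $A+N=P$, and integrating the first integral gives $A/2=N/2-P/p-hT$. Hence $qN=(p+2)A+2phT$. Moreover $A=\int_{\{F>h\}}\sqrt{2(F-h)}\,dw$, so $dA/dh=-T$, and $A=0$ at $h=a/2$. In the variable $t$ this reads
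\begin{equation}\label{N}
N=e^{-(1+\beta)t}T+\big(\beta+\tfrac12\big)\int_0^te^{-(1+\beta)x}T(x)\,dx=e^{-(1+\beta)t}T\,\Big(1+\big(\beta+\tfrac12\big)R\Big).
\end{equation}
Therefore $N'=e^{-(1+\beta)t}(T'-T/2)<T'$, which gives $N<T$. Inserting $N$ and $N'$ in $M'=T^{2\beta-1}\big((2\beta-1)N/r+N'\big)$ gives \eqref{Mprime}.

Next, $R'=1+(1+\beta-1/r)R$ and $r'=1-TT''/(T')^2$. At a zero of $H$ we have $(4\beta^2-1)R=r-4\beta$, so
\[
H'=4\beta^2-1+\Big(1+\beta-\frac1r\Big)(r-4\beta)-r'=r-2+\beta\frac{(r-2)^2}r-r'=Q .
\]
Finally, $T$ is increasing and $\widehat T(s)$ is finite for all $s>0$, so $e^{-(1+\beta)t}T\to0$. By \eqref{N}, $N\to(\beta+\frac12)\widehat T(1+\beta)\in(0,+\infty)$. For $p=6$ this number is $\sqrt3\pi/4$ by \eqref{laplace}. The limits of $M=T^{2\beta-1}N$ follow.
\end{proof}

It is convenient to rescale time. Expanding \eqref{kernel} at $0$ gives
\begin{equation}\label{kappa}
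\kappa:=k'(0)=\frac\rho{24},\qquad \rho:=\frac2{ab}+1=2\beta+\frac2\beta+5\ge9,\qquad 4\beta\kappa=\frac{2\beta^2+5\beta+2}6 .
\end{equation}
In particular,
\begin{equation}\label{threshold}
4\beta\kappa\ge1\iff\beta\ge\beta_* .
\end{equation}
Put $\tau:=\kappa t$, $K(\tau):=k(t)$ and $Y(\tau):=T(t)/T(0)$. Then \eqref{volt} becomes
\begin{equation}\label{voltY}
\tau Y'=K'*Y=K+K*Y',\qquad Y(0)=Y'(0)=K'(0)=1,
\end{equation}
and $r=Y/(\kappa Y')$, $\ TT''/(T')^2=YY''/(Y')^2$. Here $K$ and $Y$ are differentiated with respect to $\tau$.

\begin{lemma}\label{lem:K}
For all $p>2$ and $\tau\ge0$,
\begin{gather}
\frac\tau{1+c_0\tau^2}\le K(\tau)\le\tau,\label{pade}\\
K''(\tau)\ge-c_3\tau,\qquad K(\tau)\le\tau-\frac{c_3}6\tau^3+\frac{c_5}{120}\tau^5,\label{taylor}
\end{gather}
where
\begin{gather*}
c_0=\frac{12}5\Big(1-\frac9\rho+\frac{15}{\rho^2}+\frac3{\rho^3}\Big),\qquad
c_3=\frac{72}5\Big(1-\frac9\rho+\frac{15}{\rho^2}\Big),\\
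c_5=\frac{6912}7\Big(1-\frac{15}\rho+\frac{70}{\rho^2}-\frac{130}{\rho^3}+\frac{105}{\rho^4}\Big).
\end{gather*}
\end{lemma}

\begin{proof}
Write $k(t)=\Lambda(t/a)+\Lambda(t/b)+\Theta(t)$, where, by classical formulas,
\begin{align*}
\Lambda(t)&:=\frac12\coth\frac t2-\frac1t=\int_0^\infty\frac{2\sin(t\xi)}{e^{2\pi\xi}-1}\,d\xi=\frac t{12}-\frac{t^3}{720}+\frac{t^5}{30240}-\dots,\\
\Theta(t)&:=\frac1t-\frac1{2\sinh(t/2)}=\int_0^\infty\frac{2\sin(t\xi)}{e^{2\pi\xi}+1}\,d\xi=\frac t{24}-\frac{7t^3}{5760}+\frac{31t^5}{967680}-\dots
\end{align*}
Thus $K(\tau)=\int_0^\infty\sin(\tau\xi)\,d\nu(\xi)$ for a positive measure $\nu$ with finite moments. The inequalities $\sin y\le y$ and $\sin y\le y-y^3/6+y^5/120$ for $y\ge0$ give $K\le\tau$ and \eqref{taylor}, with
\[
c_3=-K'''(0)=\frac1{\kappa^3}\Big(\frac{a^{-3}+b^{-3}}{120}+\frac7{960}\Big),\qquad c_5=K^{(5)}(0)=\frac1{\kappa^5}\Big(\frac{a^{-5}+b^{-5}}{252}+\frac{31}{8064}\Big).
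\]
Next, Jensen's inequality for $y\mapsto1/(1+y)$, with weights proportional to $n^{-2}$, gives
\[
\Lambda(t)=\sum_{n\ge1}\frac{2t}{t^2+4\pi^2n^2}\ge\frac{t/12}{1+t^2/60},
\]
and $2\sinh(t/2)\ge t+t^3/24$ gives $\Theta(t)\ge\frac{t/24}{1+t^2/24}$. Applying Jensen's inequality once more to the three terms of $k$, we get the lower bound in \eqref{pade} with
\[
c_0=\frac1{\kappa^3}\Big(\frac{a^{-3}+b^{-3}}{720}+\frac1{576}\Big).
\]
The stated values follow from $a^{-3}+b^{-3}=m^3-3m^2$ and $a^{-5}+b^{-5}=m^5-5m^4+5m^3$, where $m=1/(ab)=(\rho-1)/2$.
\end{proof}

Since $Y$ is increasing and $K'>0$, \eqref{voltY} and \eqref{pade} give $\tau Y'\le KY\le\tau Y$. Hence, for all $p>2$,
\begin{equation}\label{YY}
Y'\le Y,\qquad\text{that is,}\qquad r\ge1/\kappa .
\end{equation}

\section{Proof of Theorem \ref{thm:mass}}\label{sec:mass}

All the limits in Theorem \ref{thm:mass} have been computed in Section \ref{sec:prel}. By \eqref{Mprime}, it remains to determine the sign of $H$.

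\subsection{The cases $p\ge6$ and $p\le p_*$}

If $p\ge6$, then $4\beta^2-1\le0$ and $\beta<\beta_*$. By \eqref{YY} and \eqref{threshold}, $H\le4\beta-1/\kappa<0$. This proves (iii).

Let now $\beta\ge\beta_*$ and $D:=4\beta^2-1$. We claim that
\begin{equation}\label{Dc}
D>0.6,\qquad c_0\le D,\qquad \frac{1+\beta}\kappa\ge4 .
\end{equation}
The first inequality holds because $4\beta_*^2-1=0.625\ldots$ The constant $c_0$ is increasing in $\rho\ge9$ and smaller than $12/5$, which settles the second one for $\beta\ge1$. For $\beta_*\le\beta\le1$ we have $\rho\le6/\beta_*<9.42$, so $c_0<0.53$. The third inequality is equivalent to $4\beta+1\ge2/\beta$, which holds for $\beta\ge0.6$.

By \eqref{YY}, $Y(\tau-y)\ge e^{-y}Y(\tau)$ for $0\le y\le\tau$. Together with \eqref{Dc}, this gives
\[
\kappa R\ge\int_0^\tau e^{3y}dy\ge\tau+\tfrac32\tau^2+\tfrac32\tau^3+\tfrac98\tau^4 .
\]
Together with \eqref{voltY} and \eqref{pade}, it gives
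\[
\frac{\tau Y'}Y\ge\int_0^\tau K'(y)e^{-y}dy=K(\tau)e^{-\tau}+\int_0^\tau K(y)e^{-y}dy\ge\frac{1-e^{-\tau}}{1+c_0\tau^2}.
\]
Since $\tau/(1-e^{-\tau})\le1+\tau/2+\tau^2/12$, we obtain $\kappa r\le(1+c_0\tau^2)(1+\tau/2+\tau^2/12)$. Therefore
\[
\kappa H\ge(4\beta\kappa-1)+\Big(D-\frac12\Big)\tau+\Big(\frac{3D}2-c_0-\frac1{12}\Big)\tau^2+\frac{3D-c_0}2\tau^3+\Big(\frac{9D}8-\frac{c_0}{12}\Big)\tau^4 .
\]
The constant term is non-negative by \eqref{threshold}, and all other coefficients are positive by \eqref{Dc}. Hence $H>0$ for $t>0$, which proves (i).

\subsection{The case $p_*<p<6$}

In this subsection $1/2<\beta<\beta_*$. Then $9.41<\rho<10$, and both $c_3$ and $c_5$ are increasing functions of $\rho$ on this interval. Evaluating at the endpoints gives
\begin{equation}\label{ranges}
0.392<\kappa<\frac5{12},\qquad 3<c_3<3.6,\qquad c_5<80 .
\end{equation}
We need sharper information on $K$ and $Y$.

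\begin{lemma}\label{lem:K2}
We have $K'+K\ge1$ for $\tau\ge0.6$, and
\begin{equation}\label{expK}
1-e^{-\tau}\le K(\tau)\le1-e^{-\tau/(2\kappa)}\qquad\forall\tau\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $y_1\le y_2\le\dots$ be the numbers $n/a$ and $n/b$, $n\ge1$, listed with multiplicity. Then
\begin{equation}\label{series}
1-k(t)=\frac1{2\sinh(t/2)}-\frac1{e^{t/a}-1}-\frac1{e^{t/b}-1}=\sum_{n\ge0}e^{-(n+\frac12)t}-\sum_{j\ge1}e^{-y_jt}.
\end{equation}
As $1/a=1+\beta$ and $1/b=1+1/\beta$, we have $y_1\ge3/2$ and $y_2\ge5/2$. Also $y_j\ge j$ for all $j$, because the number of terms not exceeding $y$ is $\lfloor ay\rfloor+\lfloor by\rfloor\le y$.

Let $\tau\ge0.6$, so that $t\ge1.44$. The function $g(y):=(y-\kappa)e^{-ty}$ is decreasing for $y\ge\kappa+1/t$, in particular for $y\ge3/2$. Thus $g(y_3)\le g(3)$ and $g(y_j)\le g(j-\frac12)$ for $j\ge4$, while $g(y_1)\le g(\frac32)$ and $g(y_2)\le g(\frac52)$. It follows that
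\[
\kappa\,(K'+K-1)=\sum_{n\ge0}g\big(n+\tfrac12\big)-\sum_{j\ge1}g(y_j)\ge g\big(\tfrac12\big)-g(3)\ge e^{-3t}\Big(\frac{e^{3.6}}{12}-3\Big)>0 .
\]

For $\tau\le0.6$, integrating the first bound in \eqref{taylor} twice gives
\[
K\ge\tau-0.6\,\tau^3\ge\tau-\frac{\tau^2}2+\frac{\tau^3}6\ge1-e^{-\tau}.
\]
For $\tau\ge0.6$ the function $e^\tau(1-K)$ is non-increasing, by the first part of the proof. This proves the lower bound in \eqref{expK}.

For the upper bound, fix $t>0$. The function $c\mapsto1/(e^{t/c}-1)$ is convex on $(0,+\infty)$, since its derivative is $t^{-1}(\theta/\sinh\theta)^2$ with $\theta=t/(2c)$. As $1/2<a<2/3$, the middle expression in \eqref{series} decreases if $(a,b)$ is replaced by $(\frac23,\frac13)$. With $\omega=e^{t/2}$, this yields
\[
1-k(t)-e^{-t/2}\ge\frac\omega{\omega^2-1}-\frac1{\omega^3-1}-\frac1{\omega^6-1}-\frac1\omega=\frac{(\omega-1)^2}{\omega(\omega^6-1)}\ge0 .\qedhere
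\]
\end{proof}

\begin{lemma}\label{lem:Y}
For all $\tau\ge0$,
\begin{equation}\label{Yglobal}
1\le Y'\le\frac1{2\kappa},\qquad Y''\ge\frac12-c_3\Big(\frac\tau3+0.15\,\tau^2\Big).
\end{equation}
For $0\le\tau\le0.6$, with $z:=1+\tau/2$,
\begin{equation}\label{Ylocal}
Y\le z^2\le1.04\,Y,\qquad \frac Y{Y'}\ge z .
\end{equation}
Moreover $Y(0.6)>1.64$.
\end{lemma}

\begin{proof}
Equation \eqref{voltY} has a comparison principle: if $W$ is continuous and $\tau W\ge K+K*W$ on $[0,\tau_0]$, then $Y'\le W$ there. Indeed, $d=Y'-W$ satisfies $\tau d\le K*d\le\tau\int_0^\tau d^+$ by \eqref{pade}, and Gronwall's lemma gives $d\le0$. The same holds with both inequalities reversed.

For a constant $W=c$ we have $\tau W-K-K*W=c\int_0^\tau(1-K)-K(\tau)$. By \eqref{expK}, this is non-negative for $c=1/(2\kappa)$ and non-positive for $c=1$. This proves the first part of \eqref{Yglobal}. In particular $Y\le1+1.3\,\tau$.

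Differentiating $Y'(\tau)=\int_0^1K'(s\tau)Y((1-s)\tau)\,ds$, and using $K'>0$, $Y'\ge1$, $K''(y)\ge-c_3y$ and $K'(y)\ge1-c_3y^2/2$, we get
\begin{align*}
Y''(\tau)&=\int_0^1\Big[sK''(s\tau)Y((1-s)\tau)+(1-s)K'(s\tau)Y'((1-s)\tau)\Big]ds\\
&\ge-c_3\tau\int_0^1s^2\big(1+1.3(1-s)\tau\big)ds+\int_0^1(1-s)\Big(1-\frac{c_3s^2\tau^2}2\Big)ds .
\end{align*}
The right-hand side equals the lower bound for $Y''$ in \eqref{Yglobal}.

Let now $\tau\le0.6$. Integrating that bound twice, with $c_3<3.6$, gives
\begin{equation}\label{Ylow}
Y\ge z^2-0.2\,\tau^3-0.045\,\tau^4\ge z^2-0.23\,\tau^3 .
\end{equation}
Since $\tau^3/z^2\le0.216/1.69$, we deduce $z^2\le1.04\,Y$. We also get $Y(0.6)>1.64$.

By \eqref{taylor} and \eqref{ranges}, $K\le\tau-\frac12\tau^3+\frac23\tau^5\le\tau-0.26\,\tau^3$. For $W=z-\tau^2/6$ we have $0\le W\le z$, so $K*W\le\tau^2/2+\tau^3/12$. Therefore $K+K*W\le\tau+\tau^2/2-\tau^3/6=\tau W$, and $Y'\le z-\tau^2/6$ by comparison. This gives $Y\le z^2$ and, by \eqref{Ylow},
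\[
zY'\le z^2-\frac{\tau^2}6\le z^2-0.23\,\tau^3\le Y .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}(ii)]
By \eqref{threshold}, $H(0)=4\beta-1/\kappa<0$. Since $M(+\infty)=+\infty$, the function $H$ must vanish somewhere. We show that at every $t>0$ either $Q(t)>0$ or $H(t)<0$. By \eqref{Q}, this means that $H'>0$ at every zero of $H$. The zero is then unique and simple, and (ii) follows from \eqref{Mprime}.

\smallskip
\emph{Case 1: $\tau\ge0.6$.} Differentiating \eqref{voltY} and using Lemmas \ref{lem:K2}--\ref{lem:Y},
\[
\tau Y''+Y'=K'+K'*Y'\ge K'+K\ge1 .
\]
Since $Y'\le1/(2\kappa)$, this gives $Y''/Y'\ge-(1-2\kappa)/\tau$. Hence, by \eqref{ranges},
\[
\frac{YY''}{(Y')^2}=\kappa r\,\frac{Y''}{Y'}\ge-\frac{\kappa(1-2\kappa)}{0.6}\,r\ge-\frac r7 .
\]
Moreover $r=Y/(\kappa Y')\ge2Y>3.28$. As $\beta>1/2$, we conclude that
\[
Q\ge\frac67r-3+\frac{(r-2)^2}{2r}\ge\frac67\cdot3.28-3+\frac{1.28^2}{6.56}>0.06 .
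\]

\emph{Case 2: $\tau\le0.6$ and $\beta\ge0.55$.} Here $\rho<9.74$, so $1/\kappa>2.464$ and $c_3<3.4$. By \eqref{Yglobal},
\[
Y''\ge\eta(\tau):=\frac12-3.4\Big(\frac\tau3+0.15\,\tau^2\Big)\ge\eta(0.6)=-0.3636 .
\]
Let $\phi(y):=y-2+0.55\,(y-2)^2/y=1.55\,y-4.2+2.2/y$, and let $Z:=Y/Y'$. Then $z\le Z\le Y$ by Lemma \ref{lem:Y}, and
\[
Q\ge\phi(Z/\kappa)-1+\eta Z^2/Y .
\]
The function $s\mapsto\phi(s/\kappa)+\eta s^2/Y$ is increasing on $[z,Z]$, because $\phi'\ge1$ on $[2,+\infty)$ and $2\eta s/Y>-1$. We may therefore replace $Z$ by $z$. Since $1/z\ge1-\tau/2$,
\[
\phi(z/\kappa)\ge\phi(2.464\,z)\ge3.8192\Big(1+\frac\tau2\Big)-4.2+0.8928\Big(1-\frac\tau2\Big)\ge0.51+1.46\,\tau .
\]
By \eqref{Ylocal} we arrive at
\[
Q\ge1.46\,\tau-0.49+\min\{\eta(\tau),\,1.04\,\eta(\tau)\}.
\]
The right-hand side is concave in $\tau$. It equals $0.01$ at $\tau=0$ and $0.386-0.378144>0$ at $\tau=0.6$. Hence $Q>0$.

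\smallskip
\emph{Case 3: $\tau\le0.6$ and $\beta<0.55$.} Here $\rho>9.736$, so $t<1.48$. On $[0,t]$ we have $T'/T=\kappa Y'/Y\ge\kappa/1.69>0.24$, by Lemma \ref{lem:Y}. Thus
\[
R\le\int_0^te^{(1.55-0.24)x}dx=\frac{e^{1.31\,t}-1}{1.31}.
\]
By \eqref{kappa}, $4\beta\kappa<0.8925$, so $1/\kappa-4\beta>0.1075\cdot2.4>1/4$. By \eqref{Ylocal}, $r\ge1/\kappa+t/2$. Since $4\beta^2-1<0.21$, we obtain
\[
H\le\frac{0.21}{1.31}\big(e^{1.31\,t}-1\big)-\frac14-\frac t2 .
\]
The right-hand side is convex in $t$ and negative at $t=0$. At $t=1.48$ it is smaller than $0.97-0.99$, because $e^{1.9388}<7$. Hence $H<0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Extend $u_t$ to $\R$ as an even $2$-periodic function. By the phase plane, up to sign and reflection, the solutions of \eqref{nls} on $[0,1]$ that do not change sign are the constants and the functions
\[
u_{t,j}(x):=j^\beta u_t(jx),\qquad t>0,\quad j=1,2,\dots
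\]
The constant of mass $\mu$ has energy $-\mu^{p/2}/p$. We compare $u_t$ with the constant of the same mass through
\[
\Delta(t):=E_p(u_t)+\frac1pM(t)^{p/2},\qquad \Delta(0)=0 .
\]
The equation gives $\frac d{dt}E_p(u_t)=-\frac12T^2M'$. Moreover $M^{q/2}=T^2(N/T)^{q/2}<T^2$ by Lemma \ref{lem:H}. Therefore
\begin{equation}\label{Delta}
\Delta'=-\tfrac12\big(T^2-M^{q/2}\big)M'\quad\text{has the sign of }-M'\text{ for }t>0 .
\end{equation}

Assume first that $p<6$, so that least energy normalized solutions exist and are ground states. If $j\ge2$, the function $x\mapsto u_{t,j}(x/j)$ has the same $L^2$ and $L^p$ norms on $[0,1]$ as $u_{t,j}$, and smaller kinetic energy. The only candidates are therefore the constants and the functions $u_t$.

\smallskip
\emph{Proof of (i).} By Theorem \ref{thm:mass}(i), $M$ is an increasing bijection from $(0,+\infty)$ onto $(\mu_*,+\infty)$, and $\Delta(t)<0$ for $t>0$ by \eqref{Delta}. For $\mu\le\mu_*$ the constant is the only candidate. For $\mu>\mu_*$ there is exactly one $u_t$ of mass $\mu$, and its energy is below that of the constant.

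\smallskip
\emph{Proof of (ii).} Let $t_0$ be the minimum point of $M$, and let $t_1>t_0$ satisfy $M(t_1)=\mu_*$. By \eqref{Delta}, $\Delta$ is strictly increasing on $[0,t_0]$ and strictly decreasing on $[t_0,+\infty)$. Since $\int_0^{t_1}M'=0$ and $T$ is increasing,
\[
\Delta(t_1)=-\frac12\int_0^{t_1}T^2M'\,dt=-\frac12\int_0^{t_1}\big(T^2-T(t_0)^2\big)M'\,dt<0 .
\]
Hence $\Delta$ has exactly one positive zero $t_p$, and $t_0<t_p<t_1$. Set $\mu_p:=M(t_p)<\mu_*$.

For $t<t_p$ we have $\Delta(t)>0$, so $u_t$ is not a ground state. On $[t_p,+\infty)$, the mass $M$ is an increasing bijection onto $[\mu_p,+\infty)$, and $\Delta<0$ except at $t_p$. This gives the stated classification. At $\mu=\mu_p$ the two multipliers are $M(t_p)^{q/2}<T(t_p)^2$.

\smallskip
\emph{Proof of (iii).} Let $p\ge6$. By Theorem \ref{thm:mass}(iii) and \eqref{Delta}, $\Delta(t)>0$ for all $t>0$. By scaling, the energy of $u_{t,j}$ exceeds that of the constant with the same mass by $j^{2p/q}\Delta(t)>0$.

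If a solution $u$ changes sign, its first integral $C=\frac12(u')^2-\frac\lambda2u^2+\frac1p|u|^p$ is positive, as one sees at a zero of $u$. Integrating this identity over $[0,1]$ and using $\|u'\|_2^2+\lambda\mu=\|u\|_p^p$ gives
\[
E_p(u)=\frac C2+\frac{p-6}{4p}\|u\|_p^p>0 .
\]
The constant has negative energy, so it is the only least energy normalized solution. \qed

\section{Proof of Theorems \ref{thm:cubic}--\ref{thm:star}}\label{sec:graphs}

Throughout this section $p\in(2,6)$ and $\lambda_2=\lambda_2(\G)$. In both proofs we cover $(0,+\infty)$ by two non-empty, relatively closed sets of masses, which must then intersect.

We first note that solutions of \eqref{nls} with $\lambda\ge-\lambda_2$ satisfy
\begin{equation}\label{small}
\|u\|_\infty\to0\quad\text{as }\mu\to0,\ \text{uniformly}.
\end{equation}
Indeed, $\|u'\|_2^2\le\mu\|u\|_\infty^q+\lambda_2\mu$ and $\|u\|_\infty^2\le C\sqrt\mu\,\|u\|_{H^1}$. Since $q/2<2$, these bound $\|u\|_{H^1}$ for $\mu\le1$, and \eqref{small} follows.

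\begin{proof}[Proof of Theorem \ref{thm:cubic}]
We may take ground states positive, and then $\lambda=\int u^{p-1}/\int u>0$. By the Gagliardo--Nirenberg inequality and the compact embedding of $H^1(\G)$ in $C(\G)$, ground states with masses $\mu_n\to\mu>0$ converge uniformly, along a subsequence, to a ground state of mass $\mu$. Let $\mathcal A$ be the set of masses at which the constant is a ground state, and $\mathcal B$ the set of masses with a non-constant ground state. Then $\mathcal A$ is closed and $\mathcal A\cup\mathcal B=(0,+\infty)$.

Let $u$ be a non-constant positive solution with mean $\bar u$, and let $v=u-\bar u$. Testing the equation with $v$ gives $\|v'\|_2^2+\lambda\|v\|_2^2=\int_\G(u^{p-1}-\bar u^{p-1})v$. Hence
\begin{equation}\label{gap}
\lambda_2+\lambda\le(p-1)\|u\|_\infty^q .
\end{equation}
By \eqref{small}, all small masses belong to $\mathcal A$.

Normalize $\varphi$ so that $\|\varphi\|_2^2=|\G|$ and $\int_\G\varphi^3>0$. For a constant $c>0$, the function $u_\varepsilon=\sqrt{c^2-\varepsilon^2}+\varepsilon\varphi$ has the same mass as $c$, and
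\[
E_p(u_\varepsilon)-E_p(c)=\frac{|\G|}2(\lambda_2-qc^q)\,\varepsilon^2-\frac{(p-1)q}6\,c^{p-3}\varepsilon^3\int_\G\varphi^3+O(\varepsilon^4).
\]
So $c$ is not a ground state when $qc^q\ge\lambda_2$, \emph{including the case of equality}. In particular, large masses belong to $\mathcal B$.

If non-constant ground states converged to a constant ground state $c$, their multipliers would tend to $c^q$, and \eqref{gap} would give $qc^q\ge\lambda_2$. We have just excluded this, so $\mathcal B$ is closed.

Hence there exists $\mu\in\mathcal A\cap\mathcal B$. Every solution satisfies $\lambda\mu=(1-2/p)\|u\|_p^p-2E_p(u)$. By the strict H\"older inequality, a non-constant ground state of mass $\mu$ thus has a larger multiplier than the constant.
\end{proof}

For the nodal problem, set $\QQ_\lambda(v):=\|v'\|_2^2+\lambda\|v\|_2^2$ and $S_\lambda(v):=\QQ_\lambda(v)/\|v\|_p^2$. We use the following facts from \cite[Theorem 1.1, Proposition 2.3, Remarks 2.4 and 3.1, Proposition 3.2]{DG}, valid on every compact graph for $p\in(2,6)$.
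\begin{itemize}
\item[(a)] Least energy nodal normalized solutions exist for every $\mu>0$. Each of them has exactly two nodal regions and a multiplier $\lambda>-\lambda_2$, and it minimizes the action on the nodal Nehari set of frequency $\lambda$. Projecting $v^\pm$ onto the Nehari manifold, the last property reads
\begin{equation}\label{nehari}
\|u\|_p^p=S_\lambda(u^+)^{p/q}+S_\lambda(u^-)^{p/q}\le S_\lambda(v^+)^{p/q}+S_\lambda(v^-)^{p/q}
\end{equation}
for all $v\in H^1(\G)$ with $\QQ_\lambda(v^\pm)>0$.
\item[(b)] If $\mu_n\to\mu>0$, such solutions converge along a subsequence, weakly in $H^1(\G)$ and hence uniformly, to one of mass $\mu$. By the equation, the multipliers converge too.
\item[(c)] The multipliers tend to $+\infty$ as $\mu\to+\infty$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:star}]
We parametrize each edge $e$ by $[0,\ell_e]$, with $0$ at the tip, and denote by $u_1,u_2,u_3$ the restrictions of $u$ to the short edges.

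\smallskip
\emph{Step 1: the linear problem.} The function $\tan(\gamma\ell)+3\tan\gamma$ goes from $-\infty$ to $+\infty$ as $\gamma$ runs from $\frac\pi{2\ell}$ to $\min\{\frac\pi2,\frac{3\pi}{2\ell}\}$. At a zero, $\cos(\gamma x)/\cos(\gamma\ell_e)$ defines an eigenfunction. Hence $\lambda_2<\pi^2/4$.

Let now $\gamma=\sqrt{\lambda_2}$, and let $\varphi$ be a corresponding eigenfunction. If $\varphi$ vanished at the centre, it would vanish on the short edges because $\cos\gamma\ne0$, and then everywhere by the Kirchhoff condition. So we may take $\varphi=\cos(\gamma x)/\cos(\gamma\ell_e)$, with $\tan(\gamma\ell)=-3\tan\gamma$. Then
\[
\int_{\Star_\ell}\varphi^3=\frac1\gamma\sum_e\Big(\tan(\gamma\ell_e)+\frac23\tan^3(\gamma\ell_e)\Big)=-\frac{16}\gamma\tan^3\gamma\ne0,
\]
and Theorem \ref{thm:cubic} applies.

In the rest of the proof, ``solution'' means least energy nodal normalized solution. Let $\mathcal A$ and $\mathcal B$ be the sets of masses carrying a symmetric and a non-symmetric solution, respectively. By (a) they cover $(0,+\infty)$, and by (b) $\mathcal A$ is closed.

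\smallskip
\emph{Step 2: small masses belong to $\mathcal A$.} The difference $d=u_i-u_j$ satisfies
\begin{equation}\label{diff}
-d''+\lambda d=Vd,\qquad d'(0)=d(1)=0,\qquad V=(p-1)\int_0^1|\theta u_i+(1-\theta)u_j|^q\,d\theta .
\end{equation}
If $d\not\equiv0$, the Poincar\'e inequality and $\lambda>-\lambda_2$ give $\pi^2/4\le\lambda_2+(p-1)\|u\|_\infty^q$. By Step 1 and \eqref{small}, this is impossible for small $\mu$.

\smallskip
\emph{Step 3: shape of symmetric solutions.} Let $u$ be a symmetric solution, with $w:=u_1=u_2=u_3$. If $w(0)=0$, uniqueness for the Cauchy problem and the Kirchhoff condition give $u\equiv0$. If $w(0)\neq0$ and $w$ vanishes somewhere in $(0,1]$, the three short tips lie in three different nodal regions, contradicting (a). So, up to a change of sign, $w>0$ on $[0,1]$. Since $\{u>0\}$ is connected and $u$ changes sign, $u\le0$ at the tip of the long edge.

\smallskip
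\emph{Step 4: large masses belong to $\mathcal B$.} Otherwise, by (c), there are symmetric solutions $u$ with $\lambda\to+\infty$. The functions $U(x)=\lambda^{-1/q}u(x/\sqrt\lambda)$ live on the star dilated by $\sqrt\lambda$, and satisfy \eqref{nehari} with frequency $1$. Let $\sigma>0$ be the infimum of $S_1$ on $H^1(\R^+)\setminus\{0\}$; the infimum on the line is $2^{q/p}\sigma$.

We recall the rearrangement inequalities of \cite[Section 3]{AST}. If $v\ge0$ is non-trivial and vanishes somewhere on the graph, then $S_1(v)\ge\sigma$. If, in addition, almost every value in $(0,\max v)$ is attained at least twice, then $S_1(v)\ge2^{q/p}\sigma$.

Placing almost optimal compactly supported functions of opposite signs at two different tips, \eqref{nehari} gives
\[
\|U\|_2^2\le\|U\|_p^p\le2\sigma^{p/q}+o(1).
\]
The short edges now have length $\sqrt\lambda$, so the minimum $m>0$ of $U$ on them tends to $0$. Let $v:=(U-m)^+$. Then $\QQ_1(v)\le\QQ_1(U^+)$ and $\|U^+-v\|_p^p\le m^q\|U\|_2^2\to0$, while $\|U^+\|_p^p=S_1(U^+)^{p/q}\ge\sigma^{p/q}$. Hence $S_1(U^+)\ge(1-o(1))S_1(v)$.

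The function $v$ vanishes at a point of each short edge and at the long tip. A value in $(0,\max v)$ that is attained on a short edge is attained on all three. Any other value in $(0,\max v)$ exceeds the value at the centre, and so is attained at least twice on the long edge. Therefore $S_1(v)\ge2^{q/p}\sigma$. Since also $S_1(U^-)\ge\sigma$, we get $\|U\|_p^p\ge3\sigma^{p/q}-o(1)$, a contradiction.

\smallskip
\emph{Step 5: $\mathcal B$ is closed.} By (b), it suffices to exclude that non-symmetric solutions converge to a symmetric solution $u$. Assume that they do, with $w>0$ as in Step 3. Along the sequence, take a non-trivial difference $d$ as in \eqref{diff}, normalized by $d(0)=1$. Since $V\to(p-1)w^q$ uniformly, these functions converge in $C^1$ to some $d_\infty\not\equiv0$ with
\[
-d_\infty''+\lambda d_\infty=(p-1)w^qd_\infty,\qquad d_\infty'(0)=d_\infty(1)=0 .
\]
Then $\chi:=|d_\infty|$ satisfies $\chi(1)=0$ and $\int_0^1\big((\chi')^2+\lambda\chi^2-(p-1)w^q\chi^2\big)=0$.

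Let $\zeta\in H^1(\Star_\ell)$ be equal to $2\chi,-\chi,-\chi$ on the short edges and to $0$ on the long one. For small $\varepsilon$, the function $u+\varepsilon\zeta$ has positive part $u^++\varepsilon\zeta$ and negative part $u^-$. By \eqref{nehari}, $S_\lambda(u^++\varepsilon\zeta)\ge S_\lambda(u^+)=P^{1-2/p}$, where $P:=\|u^+\|_p^p=\QQ_\lambda(u^+)$. We expand in $\varepsilon$. The linear terms cancel by symmetry, and the coefficients $2,-1,-1$ have both sum of squares and sum of cubes equal to $6$. Thus
\begin{align*}
0&\le\QQ_\lambda(u^++\varepsilon\zeta)-P^{1-2/p}\|u^++\varepsilon\zeta\|_p^2\\
&=6\varepsilon^2\int_0^1\big((\chi')^2+\lambda\chi^2-(p-1)w^q\chi^2\big)-2(p-1)q\,\varepsilon^3\int_0^1w^{p-3}\chi^3+O(\varepsilon^4).
\end{align*}
The first integral vanishes and the second is positive, which is a contradiction for small $\varepsilon>0$.

\smallskip
We conclude that $\mathcal A\cap\mathcal B\ne\emptyset$. The isometries of $\Star_\ell$ only permute the short edges, so they cannot map a symmetric function to a non-symmetric one.
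\end{proof}

\end{document}
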